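\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}

\title{Straight centroid lines in unbounded convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a convex set in $\R^n$ \emph{straight} if the centroids of any family of its parallel bounded hyperplane sections lie on a line. By a theorem of Meyer and Reisner, ellipsoids are the only straight convex bodies. Borentain asked whether the centroid lines of an unbounded straight set with smooth, strictly convex boundary must be all concurrent or all parallel. We show that the answer is negative for every $n\geq 3$, and for every dimension of the recession cone between $2$ and $n-1$.

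We also prove, with no regularity assumptions, that every unbounded straight set without lines is swept out by translating one of its sections along a quadratic map. Finally, we classify the straight sets whose recession cone is polyhedral. They are the Siegel domains and one further example for each partition of $n$ into at least two parts.
\end{abstract}

\section{Introduction}

\subparagraph*{Centroid lines.}
The midpoints of parallel chords of an ellipse are collinear, and so are the centroids of parallel hyperplane sections of an ellipsoid. No other convex body has this property. This was proved by Blaschke~\cite{blaschke} for smooth bodies in $\R^3$ and by Meyer and Reisner~\cite{MR} in general. Here we study the same property for unbounded sets.

By an \emph{unbounded body} we mean an unbounded closed convex set $K\subseteq\R^n$, $n\geq2$, that has nonempty interior and contains no line. Its \emph{recession cone} is $C:=\{e\colon K+e\subseteq K\}$. We set
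\[
D:=\{\xi\in\R^n\colon \ip{\xi}{e}>0 \text{ for all } e\in C\setminus\{0\}\},
\qquad h(\xi):=\min_{x\in K}\ip{\xi}{x}\quad(\xi\in D).
\]
A hyperplane through the interior of $K$ cuts out a bounded section exactly when it has a normal vector in the open convex cone $D$. For $\xi\in D$ and $s>h(\xi)$, let $c(\xi,s)$ be the centroid of $\{x\in K\colon \ip{\xi}{x}=s\}$. We say that $K$ is \emph{straight} if for every $\xi\in D$ the points $c(\xi,s)$ lie on a line, the \emph{centroid line} of $\xi$. This notion is affinely invariant.

\subparagraph*{Borentain's question.}
A solid elliptic paraboloid is straight, and its centroid lines are parallel. The convex hull of one sheet of a two-sheeted hyperboloid is straight as well, and its centroid lines are concurrent. Borentain, who studied extensions of the Meyer--Reisner theorem to unbounded sets, asked whether any other pattern can occur~\cite[Section~4]{borentain}.

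\begin{question}\label{q:main}
Let $K$ be straight, with smooth and strictly convex boundary. Are its centroid lines necessarily all concurrent or all parallel?
\end{question}

Two cases are settled affirmatively in~\cite{borentain}: the case $\dim C=1$, and the case where $\dim C=n$ and $\partial K$ is asymptotic to a cone. We show that the answer is negative for all other values of $\dim C$.

Let $k\geq 1$ and $m_1,\dots,m_k\geq0$ be integers with $\sum_i(m_i+1)=n$. We write the points of $\R^n$ as $(x,u)$, where $x\in\R^k$, $u=(u_1,\dots,u_k)$ and $u_i\in\R^{m_i}$. Let
\[
K(m_1,\dots,m_k):=\Big\{(x,u)\colon x_i>|u_i|^2\text{ for all }i,\quad \prod_{i=1}^k\big(x_i-|u_i|^2\big)^{m_i+2}\geq1\Big\}.
\]

\begin{theorem}\label{t:counterexample}
The set $K(m_1,\dots,m_k)$ is a straight unbounded body. Its boundary is analytic with positive Gauss curvature, and its recession cone has dimension $k$. If $2\leq k\leq n-1$, then it has two skew centroid lines.
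\end{theorem}

The smallest counterexample is $K(0,1)=\{x^2(z-y^2)^3\geq1,\ x>0\}\subseteq\R^3$.\footnote{Straightness can be checked by hand here. The section by the plane $x+z=s$ is given by $y^2\leq f(x):=s-x-x^{-2/3}$. Since $(xf^{3/2})'=(s-\frac52x)\sqrt f$, its centroid is $(\frac25s,0,\frac35s)$. Affine symmetries of $K(0,1)$ take care of the other directions.}

\begin{remark}
These hypersurfaces are not new. The surface $\partial K(0,1)$ is on the list of unimodular-affinely homogeneous surfaces~\cite{NS}, and the others are compositions of the kind studied in~\cite{DV}. The boundary of $K(0,\dots,0)$ is the affine hypersphere $x_1\cdots x_n=1$. Hence, for $n\geq 3$, a characterization of quadrics among affine hyperspheres by straightness (cf.~\cite{borentain}) requires a further hypothesis.
\end{remark}

\subparagraph*{The structure of straight bodies.}
The quadratic terms in these examples are forced. Let $n=k+m$, and let $C\subseteq\R^k$ be a closed convex cone with nonempty interior and without lines. We call a homogeneous quadratic map $Q\colon\R^m\to\R^k$ \emph{$C$-positive} if $Q(u)\in C\setminus\{0\}$ for all $u\neq0$.

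\begin{theorem}\label{t:structure}
Let $K$ be a straight unbounded body whose recession cone $C$ has dimension $k$. Then, in suitable affine coordinates, $C\subseteq\R^k\times\{0\}$ and
\begin{equation}\label{e:form}
K=\{(x,u)\in\R^k\times\R^m\colon x-Q(u)\in K_0\},
\end{equation}
where $Q$ is $C$-positive and $K_0\subseteq\R^k$ is a closed convex set with recession cone $C$.
\end{theorem}

If $K_0=C$, the set~\eqref{e:form} is called a (closed, real) \emph{Siegel domain}. Cones are the case $m=0$ and paraboloids are the case $k=1$. Our next result describes all the other possibilities for polyhedral $C$.

\begin{theorem}\label{t:polyhedral}
An unbounded body with a polyhedral recession cone is straight if and only if it is affinely equivalent to a Siegel domain or to some $K(m_1,\dots,m_k)$.
\end{theorem}

Closed convex cones of dimension at most $2$ are polyhedral, so this gives the complete list when $\dim C\leq2$. In particular, $K(0,1)$ is the only counterexample to Question~\ref{q:main} in $\R^3$ with $\dim C<3$, up to affine equivalence. For non-polyhedral cones we give many examples, but no classification.

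\subparagraph*{Centroids via volumes of caps.}
The relation between the centroid of a section and the first variation of the volume it cuts off goes back to Dupin~\cite{dupin}. In our setting it leads to the following criterion, which says that the caps of a straight body grow in the same way in all directions. Let
\[
v(\xi,s):=\vol\{x\in K\colon\ip{\xi}{x}\leq s\},\qquad Z(\xi):=\int_Ke^{-\ip{\xi}{x}}\,dx\qquad(\xi\in D).
\]

\begin{proposition}\label{p:criterion}
For an unbounded body $K$ the following are equivalent.
\begin{enumerate}[(a)]
\item $K$ is straight.
\item There are a function $N\colon D\to(0,\infty)$, homogeneous of degree $1$, and a function $V$ such that $v(\xi,h(\xi)+\tau N(\xi))=V(\tau)$ for all $\xi\in D$ and $\tau>0$.
\item There are a function $N$ as in (b) and a function $\Phi$ such that $Z=e^{-h}\Phi(N)$.
\end{enumerate}
In this case $h$ and $N$ are smooth, $\Phi(r)=\int_0^\infty e^{-r\tau}dV(\tau)$, and
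\begin{equation}\label{e:centroid}
c\big(\xi,h(\xi)+\tau N(\xi)\big)=\nabla h(\xi)+\tau\nabla N(\xi).
\end{equation}
\end{proposition}

We use condition (c) by restricting it to a ray $t\xi$. As $t\to0$, moment bounds for log-concave measures give Theorem~\ref{t:structure}. For Theorem~\ref{t:polyhedral} we compare the expansions at $t\to0$ and at $t\to\infty$. Reading the derivatives of $\log Z$ as cumulants is a standard device in convexity; see, for example,~\cite{klartag}.

\subparagraph*{Organization.}
Section~\ref{s:skew} deduces Theorem~\ref{t:counterexample} from Proposition~\ref{p:criterion}, whose proof is in Section~\ref{s:caps}. Sections~\ref{s:structure} and~\ref{s:polyhedral} contain the proofs of Theorems~\ref{t:structure} and~\ref{t:polyhedral}. Section~\ref{s:more} gives further examples.

\section{Skew centroid lines}\label{s:skew}

A \emph{symmetry} of $K$ is a volume-preserving affine map that takes $K$ onto itself.

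\begin{lemma}\label{l:symmetry}
Let $K$ be an unbounded body with smooth boundary, and suppose that its symmetries act transitively on $\partial K$. Then $K$ is straight, and $N(A^T\xi)=N(\xi)$ whenever $A$ is the linear part of a symmetry.
\end{lemma}

\begin{proof}
For such $A$ we have $v(A^T\xi,h(A^T\xi)+\tau)=v(\xi,h(\xi)+\tau)$. Fix $\xi_0\in D$ and let $V(\tau):=v(\xi_0,h(\xi_0)+\tau)$. Every $\xi\in D$ is an inner normal at some boundary point, so $\xi=\lambda A^T\xi_0$ for some $A$ and some $\lambda>0$. Then the identity in Proposition~\ref{p:criterion}(b) holds with $N(\xi):=\lambda$. This identity determines $N(\xi)$ uniquely, because $v(\xi,\cdot)$ is strictly increasing. Hence $N$ is homogeneous and invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counterexample}]
Put $g_i:=x_i-|u_i|^2$. The function $\sum_i(m_i+2)\log g_i$ has nonzero gradient, and its Hessian
\[
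-\sum_i(m_i+2)\Big(\frac{(dg_i)^2}{g_i^2}+\frac{2|du_i|^2}{g_i}\Big)
\]
is negative definite. So $K:=K(m_1,\dots,m_k)$ is an unbounded body with analytic boundary of positive Gauss curvature. Its recession cone is $\{(x,0)\colon x_i\geq0 \text{ for all }i\}$.

The maps
\[
(x_i,u_i)\mapsto(x_i+2\ip{u_i}{y_i}+|y_i|^2,\ u_i+y_i)
\qquad\text{and}\qquad
(x_i,u_i)\mapsto(\lambda_i^2x_i,\ \lambda_iu_i),
\]
where $y_i\in\R^{m_i}$, $\lambda_i>0$ and $\prod_i\lambda_i^{m_i+2}=1$, are symmetries of $K$. They generate a group that is transitive on $\partial K$, so $K$ is straight by Lemma~\ref{l:symmetry}.

Write $\xi=(a,b)$ with $a\in\R^k$. Invariance under the first family shows that $N$ does not depend on $b$. Invariance under the second family and homogeneity then give $N=\mathrm{const}\cdot\prod_ia_i^{\sigma_i}$ with $\sigma_i=(m_i+2)/(n+k)$. At a point $(x,u)\in\partial K$ there is an inner normal with $a_i=\sigma_i/g_i$. By~\eqref{e:centroid}, its centroid line passes through $(x,u)$ and has direction $(g_1,\dots,g_k,0)$.

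If $2\leq k\leq n-1$, we can choose two boundary points with different $u$ and with non-proportional vectors $(g_1,\dots,g_k)$. The corresponding lines are disjoint and not parallel.
\end{proof}

\section{Caps of a straight body}\label{s:caps}

\subparagraph*{Preliminaries.}
For $\xi\in D$, let $\mu_\xi$ be the probability measure on $K$ with density $e^{-\ip{\xi}{x}}/Z(\xi)$, and put $\varphi:=\log Z$. Then $\varphi$ is smooth, the mean of $\mu_\xi$ is $\bar x(\xi):=-\nabla\varphi(\xi)$, and its covariance matrix is the positive definite matrix $\Hess\varphi(\xi)$. We also have $\varphi(t\xi)/t\to-h(\xi)$ as $t\to\infty$.

We will use the entropy of $\mu_\xi$,
\[
S(\xi):=\varphi(\xi)-\ip{\xi}{\nabla\varphi(\xi)}
=\log\int_Ke^{h(\xi)-\ip{\xi}{x}}dx+\big(\ip{\xi}{\bar x(\xi)}-h(\xi)\big).
\]
The last term lies in $[0,n]$.\footnote{Place the origin at a point of $K$ where $\ip{\xi}{\cdot}$ is minimal. Then $t^nZ(t\xi)=\int_{tK}e^{-\ip{\xi}{x}}dx$ is nondecreasing in $t$. Differentiating at $t=1$ gives the upper bound.} Therefore $S(t\xi)\to\infty$ as $t\to0$, and $S(t\xi)\to-\infty$ as $t\to\infty$. Moreover,
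\begin{equation}\label{e:gradS}
\nabla S(\xi)=-\Hess\varphi(\xi)\,\xi=\frac{d}{dt}\Big|_{t=1}\bar x(t\xi),
\qquad \ip{\xi}{\nabla S(\xi)}<0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:criterion}]
The function $t\mapsto e^{th(\xi)}Z(t\xi)$ is the Laplace--Stieltjes transform of $\tau\mapsto v(\xi,h(\xi)+\tau)$. By the uniqueness theorem for this transform, (b) and (c) are equivalent, with the same $N$ and with $\Phi$ as stated.

Assume (a). Define $N(\xi)>0$ by $S(\xi/N(\xi))=0$. By the preliminaries and the implicit function theorem, $N$ is well defined, smooth and homogeneous. The hypersurface $M:=\{N=1\}=\{S=0\}$ is connected, because $D$ is convex.

The mean $\bar x(t\xi)$ is a weighted average of the centroids $c(\xi,s)$, so it lies on the centroid line of $\xi$. By~\eqref{e:gradS}, all the vectors $\nabla S(t\xi)$, $t>0$, are parallel to this line. For $\xi\in M$ they are therefore orthogonal to the tangent space of $M$ at $\xi$. It follows that $S$ is constant on $tM$ for every $t>0$. Now
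\[
\frac{d}{dt}\,\frac{\varphi(t\xi)}{t}=-\frac{S(t\xi)}{t^2},
\]
so for $\xi,\xi'\in M$ the quantity $(\varphi(t\xi)-\varphi(t\xi'))/t$ does not depend on $t$. Letting $t\to\infty$, we find that it equals $h(\xi')-h(\xi)$. Thus $e^{th(\xi)}Z(t\xi)$ is the same function of $t$ for all $\xi\in M$, which is (c).

Conversely, assume (b) and (c), and put $F:=\log\Phi$. Since $\Phi$ is the Laplace transform of a non-atomic measure on $(0,\infty)$, the function $F$ is smooth, with $F'<0$ and $F''>0$. Differentiating $\varphi=-h+F(N)$ along rays gives $S=F(N)-NF'(N)$. The function $r\mapsto F(r)-rF'(r)$ has negative derivative, so $N$ is smooth, and hence so is $h$.

For $N(\xi)=1$ we have $\bar x(t\xi)=\nabla h(\xi)-F'(t)\nabla N(\xi)$. After multiplication by $\Phi(t)$ this reads
\[
\int_0^\infty e^{-t\tau}c(\xi,h(\xi)+\tau)\,dV(\tau)
=\int_0^\infty e^{-t\tau}\big(\nabla h(\xi)+\tau\nabla N(\xi)\big)\,dV(\tau).
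\]
The uniqueness theorem and continuity in $\tau$ yield~\eqref{e:centroid}, and with it (a).
\end{proof}

\section{Sections parallel to the recession cone}\label{s:structure}

We choose coordinates $\R^n=\R^k\times\R^m$ in which $C$ spans $\R^k$, and write $\xi=(a,b)$. Then $D=D_0\times\R^m$, where $D_0$ is the interior of the dual cone of $C$ in $\R^k$. For $a\in D_0$ and $y\in\R^k$ let
\[
\chi(a):=\int_Ce^{-\ip{a}{x}}dx,\qquad
\|y\|_a:=\max\{|\ip{y}{x}|\colon x\in C,\ \ip{a}{x}\leq1\}.
\]

\begin{lemma}\label{l:moments}
Let $L\subseteq\R^k$ be a closed convex set with $C\subseteq L\subseteq\{\ip{a}{\cdot}\geq0\}$ and $\int_Le^{-\ip{a}{x}}dx\leq\Lambda\chi(a)$. If $X$ has density proportional to $e^{-\ip{a}{x}}$ on $L$, then $\mathbb{E}\ip{y}{X}^2\leq R\|y\|_a^2$, where $R$ depends only on $k$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $C_s$ and $L_s$ be the parts of $C$ and $L$ where $\ip{a}{\cdot}\leq s$. Since $\chi(a)=k!\vol C_1$, we have $\vol L_1\leq ek!\Lambda\vol C_1$. By John's theorem, after a linear change of coordinates $C_1$ contains a unit ball and has diameter at most $2k$. In particular, $|y|\leq\|y\|_a$.

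The convex set $L_1$ contains the origin and a unit ball, and its volume is bounded. So $|x|\leq R_1(k,\Lambda)$ on $L_1$. By convexity, $L_s\subseteq sL_1$ for $s\geq1$. Hence $|\ip{y}{x}|\leq R_1s\|y\|_a$ on $L_s$, and $\vol L_s\leq s^k\vol L_1$. The lemma follows by integration, as the normalizing constant of the density is at least $\chi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
We may assume $m\geq1$. By~\eqref{e:centroid}, $K$ contains a ray in the direction $\nabla N(\xi)$, so $\nabla N(\xi)\in C$. Thus $N=N(a)$ does not depend on $b$.

We first show that $h$ is quadratic in $b$. Fix $\xi\in D$ and a nonzero $\eta\in\{0\}\times\R^m$. From $\varphi=-h+F(N)$ and the homogeneity of $h$ we get $\partial_\eta^j\varphi(t\xi)=-t^{1-j}\partial_\eta^jh(\xi)$ for $j\geq1$. Therefore
\[
\frac{(\partial_\eta^3\varphi(t\xi))^2}{(\partial_\eta^2\varphi(t\xi))^3}
=\frac1t\cdot\frac{(\partial_\eta^3h(\xi))^2}{(-\partial_\eta^2h(\xi))^3}.
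\]
The left-hand side is the squared skewness of $\ip{\eta}{\cdot}$ under $\mu_{t\xi}$. This random variable is log-concave, so its skewness is bounded by an absolute constant~\cite{borell}. Letting $t\to0$ gives $\partial_\eta^3h=0$. Consequently
\[
h(a,b)=h(a,0)+\ip{l(a)}{b}-\tfrac14\ip{q_a^{-1}b}{b},
\]
where $l(a)\in\R^m$ is homogeneous of degree $0$ in $a$, and $q_a$ is a positive definite matrix that is homogeneous of degree $1$. We write $q_a(u):=\ip{q_au}{u}$ and $\Delta(a):=\det q_a$.

Since $Z(a,b)/Z(a,0)=e^{h(a,0)-h(a,b)}$, the projection of $\mu_{(a,0)}$ to $\R^m$ is Gaussian with mean $l(a)$ and covariance $\frac12q_a^{-1}$. Let $K_u:=\{x\colon(x,u)\in K\}$ and $Z_u(a):=\int_{K_u}e^{-\ip{a}{x}}dx$. Comparing densities, we obtain
\begin{equation}\label{e:fibre}
Z_u(a)=\pi^{-m/2}\Delta(a)^{1/2}Z(a,0)\,e^{-q_a(u-l(a))}.
\end{equation}
This holds for almost all $u$, and then for all $u$ because the left-hand side is log-concave in $u$.

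Replacing $a$ by $ta$ and letting $t\to\infty$, we see that the minimum of $\ip{a}{\cdot}$ on $K_u$ is $h_u(a):=h(a,0)+q_a(u-l(a))$. By~\eqref{e:fibre}, $e^{h_u(a)}Z_u(a)$ does not depend on $u$. Fix $a$, translate each $K_u$ so that the minimum is attained at the origin, and apply Lemma~\ref{l:moments}. We find that the covariance matrices $\Hess\log Z_u(a)$ are bounded uniformly in $u$.

By~\eqref{e:fibre}, these matrices depend polynomially on $u$, so they are independent of $u$. Hence, for every $u$, the functions $a\mapsto q_a(u)$ and $a\mapsto-2\ip{q_al(a)}{u}$ have zero Hessian. Being homogeneous of degree $1$, they are linear. We write them as $\ip{a}{Q(u)}$ and $\ip{a}{Tu}$, where $Q$ is quadratic and $T$ is linear.

Now $Z_u(a)=e^{-\ip{a}{Q(u)+Tu}}Z_0(a)$, which means that $K_u=K_0+Q(u)+Tu$. The shear $(x,u)\mapsto(x-Tu,u)$ brings $K$ to the form~\eqref{e:form}. Finally, $Q$ is $C$-positive, because $\ip{a}{Q(u)}>0$ for all $a\in D_0$ and $u\neq0$.
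\end{proof}

\subparagraph*{A formula for $N$.}
For any body of the form~\eqref{e:form}, let $q_a$ be the matrix of $\ip{a}{Q(\cdot)}$, and keep the notation $\Delta$, $Z_0$, $h_0$ (with $\Delta=1$ if $m=0$). Put $p:=k+m/2$. A Gaussian integration gives
\begin{equation}\label{e:gauss}
e^{h(a,b)}Z(a,b)=\pi^{m/2}\Delta(a)^{-1/2}e^{h_0(a)}Z_0(a).
\end{equation}
If $K_0=C$, the right-hand side is homogeneous of degree $-p$. So every Siegel domain is straight, by Proposition~\ref{p:criterion}(c).

In general $t^kZ_0(ta)\to\chi(a)$ as $t\to0$. If $K$ is straight, then~\eqref{e:gauss} gives $t^p\Phi(tN(a))\to\pi^{m/2}\chi(a)\Delta(a)^{-1/2}$. Hence $r^p\Phi(r)$ has a positive limit as $r\to0$, and $N^{-p}$ is proportional to $\chi\Delta^{-1/2}$. After multiplying $N$ by a constant, we have
\begin{equation}\label{e:reduced}
N^{2p}=P:=\frac{\Delta}{\chi^2},\qquad Z_0=\chi\,e^{-h_0}\,\Psi(N)
\end{equation}
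for some function $\Psi$. The function $\log\Delta$ is concave and $\Hess\log\chi$ is positive definite. So $\Hess\log N$ is negative definite on $D_0$, and $N$, being homogeneous of degree $1$, is concave.

\section{Polyhedral recession cones}\label{s:polyhedral}

We need Laplace's method with one correction term, written in terms of the Legendre transform. Let $G$ be a smooth function with positive definite Hessian. We denote its partial derivatives by $G_{ij},G_{ijl},\dots$ and the inverse Hessian by $(G^{ij})$. With summation over repeated indices, let
\[
\mathcal B(G):=3\,G^{ij}G^{lr}G_{ijlr}-4\,G^{ii'}G^{jj'}G^{ll'}G_{ijl}G_{i'j'l'} .
\]
This function does not depend on the choice of linear coordinates.

\begin{lemma}\label{l:laplace}
Let $f\colon\R^d\to\R\cup\{\infty\}$ be a closed convex function, and let $G(y):=-\inf_x(f(x)+\ip{y}{x})$. If $G$ is finite and smooth near $y$, with positive definite Hessian, then as $t\to\infty$
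\[
\int e^{-t(f(x)+\ip{y}{x})}dx
=e^{tG(y)}\Big(\frac{2\pi}{t}\Big)^{d/2}\sqrt{\det\Hess G(y)}\,\Big(1+\frac{\mathcal B(G)(y)}{24t}+o\Big(\frac1t\Big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\Hess G(y)$ is the identity. By Legendre duality, $f+\ip{y}{\cdot}$ grows at least linearly and has the unique minimizer $-\nabla G(y)$. Near this point $f$ is smooth, and its Hessian there is the identity. The classical Laplace expansion then has the correction term
\[
\tfrac1t\big(-\tfrac18f_{iijj}+\tfrac18f_{iil}f_{jjl}+\tfrac1{12}f_{ijl}f_{ijl}\big).
\]
Differentiating $\nabla f(-\nabla G(y))=-y$ gives $f_{ijl}=G_{ijl}$ and $f_{iijj}=-G_{iijj}+G_{iil}G_{jjl}+2G_{ijl}G_{ijl}$. So the bracket equals $\frac18G_{iijj}-\frac16G_{ijl}G_{ijl}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:polyhedral}]
We have already seen that the listed bodies are straight. Conversely, let $K$ be straight with polyhedral $C$. We may assume~\eqref{e:form} and~\eqref{e:reduced}, and also that $K_0$ is not a translate of $C$. In particular, $k\geq2$.

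Triangulating $C$ shows that $\chi$, and hence $P$, is a rational function. Our plan is to show that $h_0$ is a multiple of $N$ plus a linear function, and then that $P$ is a monomial.

\begin{claim}\label{c:bounded}
If $\nu$ is an inner normal of a facet of $C$, then $\ip{\nu}{\cdot}$ is bounded below on $K_0$.
\end{claim}

\begin{proof}
In $\varphi=-h+F(N)$ the term $F(N)$ is convex, because $F$ is convex and decreasing and $N$ is concave. Hence $-\partial_y^2h_0(a)$ is at most the variance of $\ip{y}{x}$ under $\mu_{(a,0)}$.

Under this measure $x=X+Q(U)$, where $X$ has density proportional to $e^{-\ip{a}{\cdot}}$ on $K_0$, and $2q_a(U)$ has the chi-square distribution with $m$ degrees of freedom. We have $|\ip{y}{Q(U)}|\leq\|y\|_aq_a(U)$, since $Q(U)\in C$. If $N(a)=1$, then by~\eqref{e:reduced} we can apply Lemma~\ref{l:moments} to a translate of $K_0$, with $\Lambda=\Psi(1)$. Using homogeneity, we obtain a constant $R$ such that
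\[
0\leq-\partial_y^2h_0(a)\leq R\,N(a)\,\|y\|_a^2\qquad(a\in D_0,\ y\in\R^k).
\]

Fix $y\in D_0$ and put $a(s):=\nu+sy$ for $0<s\leq1$. Then $\|y\|_{a(s)}\leq1/s$. The cone $C$ contains a $k$-dimensional simplicial cone with an edge in $\nu^\perp$, so $\chi(a(s))\geq\mathrm{const}/s$, and $N(a(s))=O(s^{1/p})$. Thus the second derivative of $h_0(a(s))$ is $O(s^{1/p-2})$, and $h_0(a(s))$ stays bounded as $s\to0$. The claim follows by passing to the limit in $\ip{a(s)}{x}\geq h_0(a(s))$ for $x\in K_0$.
\end{proof}

\begin{claim}\label{c:rational}
There are $\lambda>0$ and a rational function $g$ such that $h_0=g+\lambda N$.
\end{claim}

\begin{proof}
Translate $K_0$ so that $0\in K_0$ and $h_0(a_0)=0$ for some $a_0\in D_0$. Then $C\subseteq K_0$. Let $F_i$ be the facets of $C$ and $\nu_i$ their inner unit normals. Put $\beta_i:=-\inf_{K_0}\ip{\nu_i}{\cdot}\geq0$, and let $\chi_i(a)$ be the integral of $e^{-\ip{a}{\cdot}}$ over $F_i$, which is rational in $a$. The numbers $\beta_i$ are finite by Claim~\ref{c:bounded}, and they are not all zero because $K_0\neq C$. We check that
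\begin{equation}\label{e:variation}
t^kZ_0(ta)=\int_{tK_0}e^{-\ip{a}{x}}dx=\chi(a)+t\sum_i\beta_i\chi_i(a)+o(t)\qquad(t\to0).
\end{equation}
An $O(t)$-neighborhood of the $(k-2)$-skeleton of $C$ contributes $O(t^2)$ to the integral. Outside a suitable neighborhood of this kind, $tK_0\setminus C$ is contained in disjoint slabs of thickness $t\beta_i$ over the facets $F_i$. This gives the upper bound. For the lower bound, take $\delta>0$ and points $y_i\in K_0$ with $\ip{\nu_i}{y_i}\leq-\beta_i+\delta$. Then $tK_0$ contains the prisms $F_i+[0,t]y_i$, which cover the slabs up to thickness $t(\beta_i-\delta)$ outside such a neighborhood. This proves~\eqref{e:variation}.

By~\eqref{e:reduced}, the left-hand side of~\eqref{e:variation} equals $\chi(a)e^{-th_0(a)}\Psi(tN(a))$. Therefore the limit $\lambda:=\lim_{r\to0}r^{-1}\log\Psi(r)$ exists, and $\lambda N-h_0=\sum_i\beta_i\chi_i/\chi$. Evaluation at $a_0$ shows that $\lambda>0$.
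\end{proof}

To separate the two summands of $h_0$, we expand near a flag of faces of $C$. Choose linear coordinates $x_1,\dots,x_k$ that are nonnegative on $C$ and such that $C\cap\{x_1=\dots=x_j=0\}$ is a face of dimension $k-j$ for each $j$. For every $j$, the cone $C$ contains a vector whose first nonzero coordinate is the $j$th. So $C$ lies between the cone spanned by these vectors and the nonnegative orthant. It follows that $D_0$ contains the positive orthant, and that $a_1\cdots a_k\,\chi(a)$ lies between two positive constants when $a_1\geq\dots\geq a_k>0$.

Fix numbers $0<\omega_1<\dots<\omega_k$ that are linearly independent over $\mathbb Q$, and consider the curve $a_j=\varepsilon^{\omega_j}$ as $\varepsilon\to0$. Along this curve, every nonzero rational function $\rho$ is asymptotic to a unique \emph{leading term} $\gamma a^w$, where $\gamma\neq0$ and $w\in\Z^k$. We put $\ord\rho:=\ip{\omega}{w}$. The operators $a_j\partial_j$ do not decrease the order.

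Since $\Delta$ is a polynomial, the leading term of $P$ is a multiple of $a^\alpha$ with all $\alpha_j\geq2$. Hence $N$ is asymptotic to a multiple of $a^\sigma$, where $\sigma:=\alpha/(2p)$ has positive entries with sum $1$. In particular, $j\sigma\notin\Z^k$ for $0<j<k$. So in a sum $\sum_{j=0}^{k-1}\rho_jN^j$ with rational $\rho_j$, the nonzero terms behave like pairwise different powers of $\varepsilon$. We conclude that
\begin{equation}\label{e:independent}
1,N,\dots,N^{k-1}\text{ are linearly independent over the field of rational functions.}
\end{equation}

\begin{claim}\label{c:linear}
The function $g$ is linear.
\end{claim}

\begin{proof}
We work on the positive orthant, and write $\Hess'$ for the Hessian with respect to $a_1,\dots,a_{k-1}$. The matrices $\Gamma:=-\Hess'g$ and $B:=-N^{-1}\Hess'N$ have rational entries. The matrix $B$ is positive definite. Indeed, $\Hess N(a)$ annihilates $a$, and on $\nabla N(a)^\perp$ it agrees with the negative definite form $N\Hess\log N$.

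The determinant
\[
\det(-\Hess'h_0)=\det(\Gamma+\lambda NB)
\]
is a polynomial of degree $k-1$ in $N$ with rational coefficients. By~\eqref{e:independent}, it is not identically zero.

Since $C$ contains the last coordinate vector, $K_0$ is the epigraph of a closed convex function $f$ on $\R^{k-1}$. For $a=(y,1)$ we have $Z_0(ta)=t^{-1}\int e^{-t(f+\ip{y}{\cdot})}$. Wherever the determinant is nonzero, Lemma~\ref{l:laplace} and~\eqref{e:reduced} give
\[
\chi(a)\Psi(tN(a))\sim(2\pi t)^{(k-1)/2}\sqrt{\det(-\Hess'h_0(a))}\qquad(t\to\infty).
\]
So $\Psi(r)/r^{(k-1)/2}$ has a positive limit as $r\to\infty$. By homogeneity and analytic continuation, there is a constant $\kappa$ such that
\[
\det(\Gamma+\lambda NB)=\kappa\,a_k^2\,\chi^2N^{k-1}.
\]
By~\eqref{e:independent}, the coefficients of $1,N,\dots,N^{k-2}$ on the left vanish, so $B^{-1}\Gamma$ is nilpotent. It is also similar to a symmetric matrix, and therefore $\Gamma=0$. As $g$ is homogeneous of degree $1$, it is linear.
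\end{proof}

After translating $K_0$ we may thus assume that $h_0=\lambda N$. Let $G:=-1-\log h_0$.

\begin{claim}\label{c:constant}
The function $\mathcal B(G)$ is constant on $D_0$.
\end{claim}

\begin{proof}
For $x\in C$ let $W(x):=\inf_{a\in D_0}\ip{a}{x}/h_0(a)$. This function is concave, and $\{W\geq r\}=rK_0$ for $r>0$. By~\eqref{e:reduced}, $Z_0/\chi$ is a function of $h_0$. Hence, for $t>0$,
\[
\int_Ce^{-t\ip{a}{x}}W(x)^t\,dx=\int_0^\infty t\,r^{t-1}\,r^kZ_0(rta)\,dr=\theta(t)\,\chi(a)\,h_0(a)^{-t},
\]
where $\theta$ does not depend on $a$. Put $f:=-\log W$ on $C$ and $f:=\infty$ elsewhere. Then
\[
\inf_x\big(f(x)+\ip{a}{x}\big)=\min_{r>0}\big(rh_0(a)-\log r\big)=-G(a).
\]
So the integral in Lemma~\ref{l:laplace}, divided by $e^{tG(a)}$, is the product of a function of $t$ and a function of $a$. Its correction term is therefore independent of $a$.
\end{proof}

\begin{claim}\label{c:monomial}
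In suitable linear coordinates, $P$ is a constant multiple of $a^\alpha$.
\end{claim}

\begin{proof}
Write $P=\mathrm{const}\cdot a^\alpha(1+\rho)$, and suppose that $\rho\neq0$. Let $\gamma a^w$ be the leading term of $\rho$. Then $\ip{\omega}{w}>0$, and $\sum_iw_i=0$ by homogeneity. We have
\[
G=\mathrm{const}-\sum_i\sigma_i\log a_i-\frac1{2p}\log(1+\rho).
\]
We may compute $\mathcal B(G)$ with the scaled derivatives $a^I\partial^IG$ in place of $\partial^IG$. For the term $-\sum_i\sigma_i\log a_i$, the mixed derivatives vanish, and the pure ones of orders $2$, $3$, $4$ are $\sigma_i$, $-2\sigma_i$, $6\sigma_i$. Along our curve the last term adds $\delta\,(w)_I+o(\delta)$. Here $\delta:=-\gamma a^w/(2p)$ tends to $0$, and $(w)_I$ is the product of falling factorials defined by $a^I\partial^Ia^w=(w)_Ia^w$.

Put $z_i:=w_i(w_i-1)$. The coefficient of $\delta$ in $G^{ij}G^{lr}G_{ijlr}$ is
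\[
\sum_{i\neq j}\frac{z_iz_j}{\sigma_i\sigma_j}+\sum_i\frac{z_i}{\sigma_i^2}\big((w_i-2)(w_i-3)-12\big),
\]
and in $G^{ii'}G^{jj'}G^{ll'}G_{ijl}G_{i'j'l'}$ it is $\sum_iz_i\sigma_i^{-2}\big(-4(w_i-2)-12\big)$. In both cases the term $-12$ comes from varying the inverse Hessians. By Claim~\ref{c:constant}, the coefficient of $\delta$ in $\mathcal B(G)$ vanishes, that is,
\[
3\sum_{i\neq j}\frac{z_iz_j}{\sigma_i\sigma_j}+\sum_i\frac{(w_i+1)w_i(w_i-1)(3w_i-2)}{\sigma_i^2}=0 .
\]
Because the $w_i$ are integers, every term here is nonnegative. So all $w_i$ lie in $\{-1,0,1\}$, and at most one of them is $-1$. It follows that $a^w=a_j/a_i$ for some $j>i$.

Now replace the coordinate $a_i$ by $a_i+(\gamma/\alpha_i)a_j$. This multiplies every monomial by $1$ plus a term of positive order, so it preserves leading terms and orders. It replaces $1+\rho$ by $(1+\rho)(1+\gamma a^w/\alpha_i)^{-\alpha_i}$, so the new $\rho$ is zero or has strictly larger order. The constancy of $\mathcal B(G)$ is an identity of rational functions that holds in all linear coordinates, and we can repeat the argument. At each stage $\ord\rho$ is one of the finitely many numbers $\omega_j-\omega_i$. Hence we eventually reach $\rho=0$.
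\end{proof}

We finish the proof in the coordinates of Claim~\ref{c:monomial}. As $P>0$ on $D_0$, no coordinate vanishes there, and we may assume that $D_0$ lies in the positive orthant. As $\chi\to\infty$ at $\partial D_0$, the function $P$ vanishes on $\partial D_0$. Hence $D_0$ is the whole positive orthant, and $C$ is the nonnegative orthant.

Then $\chi$ is proportional to $(a_1\cdots a_k)^{-1}$, so $\Delta$ is proportional to $\prod_ia_i^{m_i}$, where $m_i:=\alpha_i-2$ and $\sum_im_i=m$. The components $Q_i$ of $Q$ are positive semidefinite forms with a positive definite sum. The rank of $Q_i$ equals the degree of $\Delta$ in $a_i$, which is $m_i$. Write each $Q_i$ as a sum of $m_i$ squares of linear forms. These $m$ forms have no common nontrivial zero, so they are coordinates on $\R^m$, and in these coordinates $Q_i=|u_i|^2$.

Finally, $h_0$ is a positive multiple of $\prod_ia_i^{\sigma_i}$. By the weighted inequality of arithmetic and geometric means, $K_0=\{x\in C\colon\prod_ix_i^{m_i+2}\geq\mathrm{const}\}$ with a positive constant. A map $(x,u)\mapsto(r^2x,ru)$ takes $K$ to $K(m_1,\dots,m_k)$.
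\end{proof}

\section{Examples with other recession cones}\label{s:more}

\subparagraph*{Homogeneous domains.}
Let $\Omega\subseteq\R^n$ be an open convex set without lines, and suppose that its affine automorphisms act transitively on it. Such domains were studied by Vinberg~\cite{vinberg}. Let $\psi(x)$ be the volume of the polar of $\Omega-x$, which is proportional to his characteristic function:
\[
\psi(x)=\frac1{n!}\int_{\R^n}\exp\Big(\inf_{y\in\Omega}\ip{\xi}{y-x}\Big)\,d\xi\qquad(x\in\Omega).
\]

\begin{proposition}\label{p:homogeneous}
For every $x_0\in\Omega$, the set $K:=\{x\in\Omega\colon\psi(x)\leq\psi(x_0)\}$ is a straight unbounded body with smooth boundary of positive Gauss curvature.
\end{proposition}

\begin{proof}
The function $\psi$ is the Laplace transform of a nonzero density, so it is smooth and $\Hess\log\psi$ is positive definite. It tends to infinity at $\partial\Omega$. For every automorphism $A$ of $\Omega$ we have $\psi(Ax)=\psi(x)/|\det A|$.

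A critical point of $\psi$ would be unique, and hence fixed by all automorphisms, so there is none. Consequently $K$ is an unbounded body, and its boundary $\{\psi=\psi(x_0)\}$ is smooth with positive Gauss curvature. An automorphism that maps one point of $\partial K$ to another has $|\det A|=1$, so it is a symmetry of $K$. Now Lemma~\ref{l:symmetry} applies.
\end{proof}

For instance, the positive definite symmetric $r\times r$ matrices of determinant at least $1$ form a straight body. The bodies $K(m_1,\dots,m_k)$ arise from products of paraboloids and half-lines.

\subparagraph*{A replacement for Question~\ref{q:main}.}
These examples lead to the following question.

\begin{question}
Is every straight unbounded body affinely equivalent to a Siegel domain or to one of the bodies in Proposition~\ref{p:homogeneous}?
\end{question}

By Theorem~\ref{t:polyhedral}, the answer is affirmative for polyhedral recession cones. We do not know it for general cones, even in $\R^3$.

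\end{document}
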